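\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}_2(\varphi)}

\begin{document}
\title[Large products of partial quotients]{A short proof of the metrical theorems for two large products of partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[a_1(x),a_2(x),\ldots]$ be the continued fraction expansion of $x$. Tan and Zhou found the Lebesgue measure and the Hausdorff dimension of the set $\F$ of those $x$ such that, for infinitely many $n$, at least two of the products $a_k(x)a_{k+1}(x)$ with $k\le n$ reach $\varphi(n)$. We give short, self-contained proofs of both theorems in full generality. All the lower bounds for the dimension come from one elementary inequality for Hausdorff content, with no mass distribution and no gap estimate. The zero-one law is obtained without a second moment argument.
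\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
The Gauss map $T(x)=1/x-\lfloor 1/x\rfloor$ assigns to an irrational $x\in(0,1)$ the partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$, from which $x$ is recovered as
$$x=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\ddots}}=[a_1(x),a_2(x),\ldots].$$
Its convergents are the fractions $p_n(x)/q_n(x)=[a_1(x),\ldots,a_n(x)]$.

A basic metrical question is how often the partial quotients are large. For a function $\varphi\colon\N\to(0,\infty)$, the Borel--Bernstein theorem gives the Lebesgue measure of
$$\mathcal E_1(\varphi)=\{x\in[0,1)\colon a_n(x)\ge\varphi(n)\text{ for infinitely many }n\}.$$
Its Hausdorff dimension was found by {\L}uczak \cite{L97} for doubly exponential $\varphi$ (see also \cite{FWLT}) and by Wang and Wu \cite{WW08} in general. The answer depends only on the numbers $B$ and $b$ given by
\begin{equation}\label{Bb}
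\log B=\liminf_{n\to\infty}\frac{\log\varphi(n)}{n},\qquad
\log b=\liminf_{n\to\infty}\frac{\log\log\varphi(n)}{n}.
\end{equation}
The second number is needed only if $B=\infty$, in which case $1\le b\le\infty$.

Two variants of $\mathcal E_1(\varphi)$ lead to our subject. The trimmed strong law of Diamond and Vaaler \cite{DV86} calls for the study of two large partial quotients among the first $n$, which was carried out by Tan, Tian and Wang \cite{TTW}. Improvements to Dirichlet's theorem are governed by the products $a_na_{n+1}$; here the zero-one law is due to Kleinbock and Wadleigh \cite{KW18} and the dimension formula to Huang, Wu and Xu \cite{HWX20}. Tan and Zhou combined the two variants in the set
\begin{align*}
\F=\big\{x\in[0,1)\colon{}&\text{for infinitely many $n$ there are $1\le k<l\le n$ with}\\
&a_k(x)a_{k+1}(x)\ge\varphi(n)\text{ and }a_l(x)a_{l+1}(x)\ge\varphi(n)\big\}
\end{align*}
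and established the two theorems below. In them $\LL$ is Lebesgue measure and $\mathsf P$ is the pressure, recalled in Subsection \ref{pressure}.

\begin{thm}[Tan--Zhou, \cite{TZ}]\label{thm1}
If $\varphi\colon\N\to(0,\infty)$ is non-decreasing, then $\LL(\F)$ equals $0$ or $1$ according as the series
\begin{equation}\label{series}
\sum_{n=1}^\infty\Big(\frac1{\varphi(n)}+\frac{n\log^2\varphi(n)}{\varphi(n)^2}\Big)
\end{equation}
converges or diverges.
\end{thm}

\begin{thm}[Tan--Zhou, \cite{TZ}]\label{thm2}
For an arbitrary $\varphi\colon\N\to(0,\infty)$, with $B$ and $b$ as in \eqref{Bb}, the Hausdorff dimension of $\F$ equals
\begin{itemize}
\item[\rm(1)] $1$, if $B=1$;
\item[\rm(2)] $1/(1+b)$, if $B=\infty$;
\item[\rm(3)] $s_B:=\inf\{s\ge0\colon\mathsf P(T,-(3s-1-s^2)\log B-s\log|T'|)\le0\}$, if $1<B<\infty$.
\end{itemize}
\end{thm}

The purpose of this paper is to prove both theorems more simply. The following remarks compare the argument with earlier ones.
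\begin{itemize}
\item In \cite{TZ}, parts (1) and (2) of Theorem \ref{thm2} are deduced from \cite{WW08,HWX20}. The lower bound in (3) requires a measure on a Cantor set, together with case-by-case estimates of lengths, gaps and H\"older exponents. Hussain and Shulga \cite{HS} later proved a general theorem which supplies lower bounds of this kind, by a construction of the same type. He \cite{He} treats the sets of \cite{HWX20} by a mass transference principle, which rests on a large intersection criterion and is applied with Gibbs measures. We use none of these results. Their place is taken, in all three parts, by Lemma \ref{key}, whose proof comes down to the fact that an interval has two endpoints.

\item The divergence part of Theorem \ref{thm1} is proved in \cite{TZ}, and for longer products in \cite{BGH}, by correlation estimates, the Chung--Erd\H{o}s inequality and Knopp's lemma. We work instead with disjoint dyadic blocks of indices, to which the classical proof of the Borel--Bernstein theorem \cite{Kh} applies directly. Such blocks are a standard device for multiple Borel--Cantelli lemmas; see \cite{AN,DFL}.

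\item Several further ideas are borrowed. Alternating long bounded blocks with large partial quotients is the scheme of \cite{WW08}. The sizes $t^{1-s},t^s,t^{1-s}$ of the large partial quotients, and the matching thresholds in the upper bound, come from \cite{TZ}, and the exponent $s^2$ from \cite{HWX20}. For $B=\infty$, the comparison of $q_{n+1}$ with a power of $q_n$ and the choice of subset follow \cite{L97,FWLT}. Hausdorff content is an established tool for limsup sets \cite{F94,EB,He}. Our contribution is to iterate a two-sided content inequality along the inverse branches of $T$, so that no measure has to be constructed.
\end{itemize}

\noindent\textbf{Notation:} The relation $\xi\ll\eta$ means that $\xi/\eta$ is bounded above, and $\xi\asymp\eta$ means that $\xi\ll\eta\ll\xi$. Implied constants may depend on the fixed parameters $s$ and $\gamma$ below, but not on indices or thresholds. The length of an interval $U$ is $|U|$. Countable sets affect none of our estimates, so identities and inclusions involving partial quotients are understood up to rational points.

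\section{Preliminaries}
We use only textbook facts about continued fractions \cite{Kh} and Hausdorff measure \cite{Mat}, which are stated in this section, and the first Borel--Cantelli lemma.

\subsection{Continued fractions}
The convergents satisfy
\begin{equation}\label{q}
q_n\ge a_1\cdots a_n,\qquad q_n\ge2^{(n-1)/2},\qquad
\Big|x-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}}.
\end{equation}
For a word $w=(a_1,\ldots,a_n)\in\N^n$, put $r_w=q_n^{-2}$ and
$$f_w(x)=[a_1,\ldots,a_{n-1},a_n+x]=\frac{p_n+xp_{n-1}}{q_n+xq_{n-1}}\qquad(0\le x\le1).$$
For the empty word, $f_w$ is the identity and $r_w=1$. Since $|f_w'(x)|=(q_n+xq_{n-1})^{-2}$,
\begin{equation}\label{dist}
\tfrac14r_w\le|f_w'|\le r_w=|f_w'(0)|.
\end{equation}
The open intervals $I_w=f_w((0,1))$, $w\in\N^n$, are pairwise disjoint, and the irrationals in $I_w$ are those whose expansion starts with $w$. For $W\subset\N^n$ and $E\subset[0,1]$ we write
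$$WE=\bigcup_{w\in W}f_w(E),\qquad Z_s(W)=\sum_{w\in W}r_w^s.$$
Thus $T^{-n}E=\N^nE$. Sets of words are multiplied by concatenation, so that $(VW)E=V(WE)$. Finally, let
$$Q_k(t)=\{x\colon a_k(x)a_{k+1}(x)\ge t\}.$$
If $n\ge2$ and $a_n(x)\ge t$, then $x\in Q_{n-1}(t)\cap Q_n(t)$. Hence $\mathcal E_1(\varphi)\subset\F$.

\subsection{Quasi-independence}
By \eqref{dist}, for a Borel set $E\subset[0,1]$ the ratio $\LL(f_w(E))/|I_w|$ lies between $\LL(E)/4$ and $4\LL(E)$. Summing over $w$, we see that $\LL(F\cap T^{-n}E)$ is within a factor $4$ of $\LL(F)\LL(E)$ whenever $F$ is determined by $a_1,\ldots,a_n$. In particular $\LL(T^{-n}E)$ is within a factor $4$ of $\LL(E)$. Therefore, if $G$ is determined by finitely many partial quotients of index greater than $n$, then
\begin{equation}\label{qi}
\tfrac1{16}\LL(F)\LL(G)\le\LL(F\cap G)\le16\LL(F)\LL(G).
\end{equation}

\begin{lem}\label{blocks}
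Let $F_1,F_2,\ldots$ be a finite or infinite sequence of sets determined by successive disjoint finite blocks of partial quotients, and let $S=\sum_i\LL(F_i)$. Then
$$\LL\Big(\bigcup_iF_i\Big)\ge1-e^{-S/16}\gg\min\{1,S\}.$$
If $S=\infty$, then $\LL(\limsup F_i)=1$.
\end{lem}
\begin{proof}
Let $C_i$ be the complement of $F_1\cup\cdots\cup F_i$, with $C_0=[0,1]$. By \eqref{qi},
$$\LL(C_i)\le\LL(C_{i-1})\big(1-\LL(F_i)/16\big)\le\LL(C_{i-1})e^{-\LL(F_i)/16}.$$
This gives the first assertion. For the second, apply the first to each tail of the sequence.
\end{proof}

\begin{lem}\label{pairs}
For $t\ge3$, $k\ge1$ and $l\ge k+2$,
$$\LL(Q_k(t))\asymp\frac{\log t}t,\quad
\LL(Q_k(t)\cap Q_{k+1}(t))\asymp\frac1t,\quad
\LL(Q_k(t)\cap Q_l(t))\asymp\frac{\log^2t}{t^2}.$$
\end{lem}
\begin{proof}
Uniformly in $n$, we have $\LL\{a_n=a\}\asymp a^{-2}$ and $\LL\{a_n\ge u\}\asymp\min\{1,1/u\}$. Splitting according to the value $a$ of $a_{k+1}$ and using \eqref{qi}, we find that the first two measures are comparable to
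$$\sum_{a\ge1}\frac{\min\{1,a/t\}}{a^2}\asymp\frac{\log t}t
\quad\text{and}\quad
\sum_{a\ge1}\frac{\min\{1,a/t\}^2}{a^2}\asymp\frac1t.$$
The third estimate follows from the first and \eqref{qi}.
\end{proof}

\subsection{Pressure function}\label{pressure}
Put $g(s)=3s-1-s^2$. The pressure of a potential $\phi$ is
$$\mathsf P(T,\phi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}\sup_{x\in I_w}\exp\sum_{i=0}^{n-1}\phi(T^ix).$$
By the chain rule and \eqref{dist},
$$\mathsf P(T,-g(s)\log B-s\log|T'|)=P(s)-g(s)\log B,\qquad
P(s):=\lim_{n\to\infty}\frac{\log Z_s(\N^n)}n.$$
For $0\le s\le1/2$ the sum over the last letter already diverges, so $P(s)=\infty$. For $s>1/2$ the sequence $Z_s(\N^n)$ is finite and submultiplicative, so the limit exists. The function $P$ is non-increasing. From $1\le Z_1(\N^n)\le4$ and $r_w\le2^{1-n}$ we get $P(1)=0$, and $P(s)\ge(1-s)\log2>0$ for $s<1$.

Consequently the formula defining $s_B$ gives $s_1=1$, and $1/2\le s_B\le1$ for all $1\le B<\infty$. As $g$ is strictly increasing on $[0,1]$,
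\begin{equation}\label{sign}
P(s)>g(s)\log B\ \text{ if }0\le s<s_B,\qquad
P(s)<g(s)\log B\ \text{ if }s_B<s<1.
\end{equation}

\subsection{Hausdorff content}
For a fixed $s\in(0,1)$, the Hausdorff content of $E\subset\R$ is
$$h(E)=\inf\Big\{\sum_i|U_i|^s\colon\{U_i\}\text{ is a countable cover of $E$ by open intervals}\Big\}.$$
It is monotone and countably subadditive, and a $C$-Lipschitz map multiplies it by at most $C^s$. Since $\sum|U_i|^s\ge(\sum|U_i|)^s$, an interval $U$ has content $|U|^s$. The content has the same null sets as $s$-dimensional Hausdorff measure. So $h(E)=0$ implies $\dim_HE\le s$, and $h(E)>0$ implies $\dim_HE\ge s$. For compact sets $K_1\supset K_2\supset\cdots$, an open cover of the intersection covers some $K_j$, whence
\begin{equation}\label{compact}
h\Big(\bigcap_jK_j\Big)=\inf_jh(K_j).
\end{equation}

The next lemma is our main tool. It says that prefixing the words of $W$ multiplies the content by about $Z_s(W)$, at least until a level depending only on $W$ is reached.

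\begin{lem}\label{key}
Let $W\subset\N^n$ and $E\subset[0,1]$. Then
\begin{equation}\label{up}
h(WE)\le Z_s(W)h(E).
\end{equation}
If $W$ is finite and non-empty, and $\rho=\min_{w\in W}r_w$, then
\begin{equation}\label{low}
h(WE)\ge\tfrac1{16}\min\big\{\big(\rho^{1-s}Z_s(W)\big)^s,\ Z_s(W)h(E)\big\}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{dist}, we have $\frac14r_w^sh(E)\le h(f_w(E))\le r_w^sh(E)$. Summing the upper bound gives \eqref{up}.

Let $\{U_i\}$ be a cover of $WE$ by open intervals with $\sigma=\sum|U_i|^s<\infty$. Let $W'$ consist of the $w\in W$ for which $I_w$ is contained in a single $U_i$, and let $W''=W\setminus W'$. Since the $I_w$ are disjoint,
$$\rho^{1-s}Z_s(W')\le\sum_{w\in W'}r_w\le4\sum_{w\in W'}|I_w|\le4\sum_i|U_i|\le4\sigma^{1/s}.$$
If $w\in W''$ and $I_w$ meets $U_i$, then $I_w$ contains an endpoint of $U_i$. For each $i$ this happens for at most two words $w$. The $U_i$ that meet $I_w$ cover $f_w(E)$, except possibly for the endpoints of $I_w$, so
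$$\tfrac14Z_s(W'')h(E)\le\sum_{w\in W''}h(f_w(E))
\le\sum_{w\in W''}\ \sum_{i\colon U_i\cap I_w\ne\emptyset}|U_i|^s\le2\sigma.$$
One of $Z_s(W')$ and $Z_s(W'')$ is at least $Z_s(W)/2$. In either case $\sigma$ is at least the right-hand side of \eqref{low}.
\end{proof}

For a real number $A\ge1$, regard $D(A)=\N\cap[A,2A]$ as a set of one-letter words.

\begin{cor}\label{digit}
Put $\kappa=2^{-7}$. For all $A\ge1$ and $E\subset[0,1]$,
$$h(D(A)E)\ge\kappa\min\{A^{-s},\ A^{1-2s}h(E)\}.$$
\end{cor}
\begin{proof}
The set $D(A)$ has at least $A/2$ elements, and $\rho\ge(2A)^{-2}$. Hence $Z_s(D(A))\ge\frac A2(2A)^{-2s}\ge A^{1-2s}/8$ and $\rho^{1-s}Z_s(D(A))\ge\frac A2(2A)^{-2}=1/(8A)$. Now apply \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
We may replace $\varphi$ by $\max\{\varphi,3\}$. Indeed, if $\varphi$ is unbounded, this changes only finitely many values. If $\varphi$ is bounded, then \eqref{series} diverges before and after the change, and $\F$ can only shrink. Put
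$$t_j=\varphi(2^j),\qquad u_j=\frac{2^j\log t_j}{t_j}.$$
As $1/t$ and $(\log t)/t$ decrease for $t\ge3$, grouping the terms dyadically shows that
\begin{equation}\label{cond}
\begin{gathered}
\sum_n\frac1{\varphi(n)}<\infty\iff\sum_j\frac{2^j}{t_j}<\infty,\\
\sum_n\frac{n\log^2\varphi(n)}{\varphi(n)^2}<\infty\iff\sum_ju_j^2<\infty.
\end{gathered}
\end{equation}

\subsection{The convergence part}
Since $\varphi(n)\ge t_j$ for $2^j\le n<2^{j+1}$, each point of $\F$ belongs to infinitely many of the sets
$$\bigcup_{1\le k<l\le2^{j+1}}Q_k(t_j)\cap Q_l(t_j).$$
By Lemma \ref{pairs}, the $j$-th set has measure $\ll2^j/t_j+u_j^2$. If \eqref{series} converges, these bounds are summable by \eqref{cond}, and the Borel--Cantelli lemma gives $\LL(\F)=0$.

\subsection{The divergence part}
Suppose that \eqref{series} diverges. If $\sum1/\varphi(n)=\infty$, then Lemma \ref{blocks}, applied to the sets $\{a_n\ge\varphi(n)\}$, shows that the subset $\mathcal E_1(\varphi)$ of $\F$ has full measure.

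Otherwise $\sum u_j^2=\infty$ by \eqref{cond}. For $j\ge3$, cut the block of integers in $(2^{j-1},2^j]$ into two halves, and cut each half into $2^{j-3}$ disjoint pairs $\{k,k+1\}$. Let $F_j'$ and $F_j''$ be the unions of the sets $Q_k(t_j)$ over the pairs in the first and the second half, respectively. By Lemmas \ref{blocks} and \ref{pairs}, both have measure $\gg\min\{1,u_j\}$. By \eqref{qi}, the set $F_j=F_j'\cap F_j''$ satisfies
$$\LL(F_j)\gg\min\{1,u_j^2\},$$
so $\sum\LL(F_j)=\infty$. The $F_j$ are determined by successive disjoint blocks. By Lemma \ref{blocks}, almost every $x$ lies in infinitely many of them. Such an $x$ belongs to $\F$, as we see by taking $n=2^j$. \qed

\section{Proof of Theorem \ref{thm2}: \texorpdfstring{$1\le B<\infty$}{B finite}}
Since $s_1=1$, parts (1) and (3) both assert that $\dim_H\F=s_B$.

\subsection{The upper bound}
In this subsection we abbreviate $z_n=Z_s(\N^n)$. Note that $z_0=1$, and $z_n\ge1$ for $s<1$.

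\begin{lem}\label{cover}
Let $1/2<s<1$. For $t\ge1$ and $1\le k<l$,
$$h(Q_k(t)\cap Q_l(t))\ll z_{k-1}\,z_{l-k-1}\,t^{-g(s)}.$$
\end{lem}
\begin{proof}
Write $Q_k=Q_k(t)$. A point $x\in Q_1$ with $a_1(x)=a$ satisfies $Tx\le a/t$. So for $1\le A\le t$, inequality \eqref{up} gives
\begin{equation}\label{small}
h(Q_1\cap\{a_1\le A\})\le\sum_{a\le A}a^{-2s}(a/t)^s\ll A^{1-s}t^{-s}.
\end{equation}
First take $A=t^s$. Since $\{a_1>A\}\subset[0,1/A]$, we obtain
$$h(Q_1)\ll A^{1-s}t^{-s}+A^{-s}=2t^{-s^2}.$$
Thus $h(Q_{j+1})=h(\N^jQ_1)\ll z_jt^{-s^2}$ for $j\ge0$. Next take $A=t^{1-s}$. By \eqref{small} and \eqref{up},
\begin{align*}
h(Q_1\cap Q_{j+2})&\ll A^{1-s}t^{-s}+\sum_{a>A}a^{-2s}h(Q_{j+1})\\
&\ll A^{1-s}t^{-s}+z_jA^{1-2s}t^{-s^2}=(1+z_j)\,t^{-g(s)}.
\end{align*}
Finally, put $j=l-k-1$ and apply \eqref{up} to $Q_k\cap Q_l=\N^{k-1}(Q_1\cap Q_{j+2})$.
\end{proof}

There is nothing to prove if $s_B=1$, so let $s_B<s<1$. By \eqref{sign} there are $\beta\in(1,B)$ and $\gamma$ with $1<e^{P(s)}<\gamma<\beta^{g(s)}$. Then $z_n\ll\gamma^n$, and $\varphi(n)\ge\beta^n$ for all large $n$. For every large $N$, Lemma \ref{cover} gives
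$$h(\F)\le\sum_{n\ge N}\ \sum_{1\le k<l\le n}h\big(Q_k(\beta^n)\cap Q_l(\beta^n)\big)
\ll\sum_{n\ge N}n^2\gamma^n\beta^{-ng(s)}.$$
The last series converges, so $h(\F)=0$. Hence $\dim_H\F\le s_B$.

\subsection{The lower bound}
Fix $s\in[1/2,1)$ with $P(s)>g(s)\log B$. By \eqref{sign} and $P(1/2)=\infty$, the supremum of such $s$ is $s_B$. It therefore suffices to show that $h(\F)>0$. We estimate the content lost by prefixing three large partial quotients, and then regain it by prefixing bounded ones.

\subsubsection{Three large partial quotients}
For $t\ge1$ let
$$V(t)=D(t^{1-s})D(t^s)D(t^{1-s})\subset\N^3.$$
In each word of $V(t)$, both products of adjacent letters are at least $t$. Let $E\subset[0,1]$, so that $h(E)\le1$. Three applications of Corollary \ref{digit} give
\begin{align}
h(D(t^{1-s})E)&\ge\kappa\,t^{-s(1-s)}h(E),\notag\\
h(D(t^s)D(t^{1-s})E)&\ge\kappa^2t^{-s^2}h(E),\notag\\
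h(V(t)E)&\ge\kappa^3t^{-g(s)}h(E).\label{loss}
\end{align}
The first line uses $1-2s\ge-s$. The second uses $s(1-2s)-s(1-s)=-s^2$. The third uses $(1-s)(1-2s)-s^2=-g(s)$ and $g(s)-s(1-s)=2s-1\ge0$.

\subsubsection{Bounded partial quotients}
Choose $\beta>B$ with $P(s)>g(s)\log\beta$. By the definition of $P$, we have $Z_s(\N^L)>16\beta^{Lg(s)}$ for some $L\ge1$. Hence there is a finite set $W\subset\N^L$ with
$$\theta:=Z_s(W)/16>\beta^{Lg(s)}>1.$$
By \eqref{low}, there is $\delta\in(0,1]$ such that $h(WE)\ge\min\{\delta,\theta h(E)\}$ for all $E\subset[0,1]$. Since $\theta>1$, iteration gives
\begin{equation}\label{gain}
h(W^mE)\ge\min\{\delta,\theta^mh(E)\}\qquad(m\ge1).
\end{equation}

\subsubsection{The Cantor subset}
Put $n_0=\ell_0=0$. Given $n_{j-1}$ and $\ell_{j-1}$, choose $n_j>n_{j-1}$ with $\varphi(n_j)\le\beta^{n_j}$, and so large that
$$m_j:=\Big\lfloor\frac{n_j-\ell_{j-1}-3}{L}\Big\rfloor\ge1
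\qquad\text{and}\qquad\kappa^3\theta^{m_j}\beta^{-n_jg(s)}\ge1.$$
This is possible because $\beta>B$ and $\theta^{1/L}>\beta^{g(s)}$. Set
$$G_j=W^{m_j}V(\beta^{n_j}),\qquad\ell_j=\ell_{j-1}+m_jL+3\le n_j.$$
By \eqref{loss} and \eqref{gain}, we have $h(G_jE)\ge\min\{\delta,h(E)\}$ for every $E\subset[0,1]$. So each of the decreasing compact sets
$$K_j=G_1G_2\cdots G_j[0,1]$$
has content at least $\delta$. By \eqref{compact}, so does $K=\bigcap_jK_j$.

An irrational $x\in K$ has, for every $j$, a word of $V(\beta^{n_j})$ in the positions $\ell_j-2$, $\ell_j-1$, $\ell_j$. Therefore $x\in Q_{\ell_j-2}(\varphi(n_j))\cap Q_{\ell_j-1}(\varphi(n_j))$. As $\ell_j\le n_j$, it follows that $x\in\F$. Thus $h(\F)\ge\delta>0$, and parts (1) and (3) are proved. \qed

\section{Proof of Theorem \ref{thm2}: \texorpdfstring{$B=\infty$}{B infinite}}

\subsection{The upper bound}
Take $0<d<b$ with $d\ne1$, and $1/(1+d)<s<1$. Put $C=\sum_{a\ge1}a^{-(1+d)s}<\infty$ and choose $R>1$ with $R^s>C$. We claim that every $x\in\F$ satisfies
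\begin{equation}\label{jump}
q_{n+1}>R^nq_n^d\quad\text{for infinitely many }n.
\end{equation}
If not, then $\log q_{n+1}\le d\log q_n+n\log R$ for all $n$ from some $N$ on, and so
$$\log q_{n+1}\le d^{\,n+1-N}\log q_N+\log R\sum_{i=N}^ni\,d^{\,n-i}=O(n+d^n).$$
But $q_{n+1}\ge a_1\cdots a_{n+1}\ge\varphi(n)$ infinitely often, while $\log\varphi(n)/(n+d^n)\to\infty$ because $B=\infty$ and $d<b$. This contradiction proves \eqref{jump}.

By \eqref{q} and \eqref{jump}, for infinitely many $n$ the point $x$ is within $R^{-n}(a_1\cdots a_n)^{-(1+d)}$ of $[a_1,\ldots,a_n]$. Hence, for every $N$,
$$h(\F)\le\sum_{n\ge N}\ \sum_{a_1,\ldots,a_n\in\N}\big(2R^{-n}(a_1\cdots a_n)^{-(1+d)}\big)^s
=2^s\sum_{n\ge N}(CR^{-s})^n.$$
So $h(\F)=0$. Letting $s\downarrow1/(1+d)$ and then $d\uparrow b$ gives $\dim_H\F\le1/(1+b)$. This includes the case $b=\infty$, where the bound is $0$.

\subsection{The lower bound}
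We may assume that $b<\infty$. Take $c>b$ and $0<s<1/(1+c)$. Choose $A\ge e$ with $\kappa A^{1-s-cs}\ge1$, and put $A_n=A^{c^n}\ge A$. If $E\subset[0,1]$ satisfies $h(E)\ge\kappa A_{n+1}^{-s}$, then Corollary \ref{digit} gives
$$h(D(A_n)E)\ge\kappa\min\{A_n^{-s},\ \kappa A_n^{1-2s-cs}\}=\kappa A_n^{-s}.$$
Start from $E=[0,1]$ and apply this for $n=j,j-1,\ldots,1$. It follows that the decreasing compact sets $D(A_1)\cdots D(A_j)[0,1]$ all have content at least $\kappa A_1^{-s}$. By \eqref{compact}, their intersection has positive content.

Each irrational point of the intersection has $a_n\ge e^{c^n}$ for all $n$. Since $c>b$, we have $e^{c^n}\ge\varphi(n)$ infinitely often, so the point lies in $\mathcal E_1(\varphi)\subset\F$. Therefore $\dim_H\F\ge s$. Letting $s\uparrow1/(1+c)$ and then $c\downarrow b$ proves part (2). \qed

\end{document}
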